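\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
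\DeclareMathOperator{\Lie}{Lie}

\title[Real first integrals of perturbed integrable systems]{Real first integrals of perturbed algebraic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study perturbations, by rational functions, of an algebraic integrable system whose fibers have maximal variation and Zariski dense monodromy. We show that one additional first integral in the sense of Poincar\'e, smooth near a single real Liouville torus, forces complete integrability by rational functions to all orders in the parameter. To first order, such an integral exists exactly when the residues of the perturbation are constant. Thus, for these systems, the classical obstruction coming from the branching of solutions in complex time is also an obstruction to real integrability. As an application, we treat the periodic Toda lattice with unequal masses for any number of particles.
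\end{abstract}

\maketitle

\section{Introduction}

Given a completely integrable Hamiltonian $H$ and a perturbation $H_\eps=H+\eps P_1+\eps^2P_2+\cdots$, an {\em additional first integral in the sense of Poincar\'e} is a series $K_\eps=K_0+\eps K_1+\cdots$ such that $\{H_\eps,K_\eps\}=0$ and $dK_0\wedge dH\not\equiv0$. There are two classical obstructions to its existence. The first one, due to Poincar\'e (\cite{Po}, Chapter V), is real. It requires the non-vanishing of infinitely many resonant Fourier coefficients of $P_1$ in the action-angle variables of $H$. It has been refined in \cite{Ko}, Chapter IV, and in \cite{MY}, \cite{GM}, but the non-vanishing remains a hypothesis, to be verified example by example. The second one is complex. It comes from the branching of solutions in complex time and goes back to Kovalevskaya and Painlev\'e. It was made into a theorem by Kozlov (\cite{Ko}, Chapter VII), and belongs to the circle of ideas of \cite{Zi1}, \cite{MR} and \cite{Ya}. Here the verification is a computation of residues. However, the conclusion concerns only those integrals which are single-valued on a complex domain reaching around the poles of the solutions.

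This leaves the problem of deciding when the complex obstruction excludes real integrals. For special complex paths, which can be pushed close to the real phase space, this was done by Ziglin \cite{Zi2}. In general the two tests give different results: for the forced Duffing oscillator in Section 4 of \cite{Ya}, the complex obstruction is non-zero on every resonant torus, while the real test is inconclusive. In the present paper we solve the problem for perturbations of algebraic integrable systems, in any number of degrees of freedom, under two assumptions on the unperturbed system.

By an {\em algebraic integrable system} we mean a smooth projective morphism $f:M\to B$ with connected Lagrangian fibers, from an algebraic symplectic manifold $(M,\omega)$ to a smooth irreducible affine variety of dimension $n\geq2$. The fibers $M_b$ are abelian varieties. An algebraically completely integrable system in the sense of \cite{AMV} gives rise to such a morphism by removing a hypersurface from the base and completing the fibers. The form $\omega$ extends to the completion because it is invariant under the Hamiltonian flows. Our first assumption is that the monodromy group of $f$ is Zariski dense in $\Sp_{2n}$. The second is that the map from $B$ to the moduli space of polarized abelian varieties is generically finite. When both hold, we say that $f$ is {\em maximal}.

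Suppose that the system is defined over $\R$ and fix a non-constant real regular function $H$ on $B$. A {\em Liouville domain} is a connected component $U$ of $f^{-1}(\Delta)\cap M(\R)$, where $\Delta\subset B(\R)$ is an open ball, as small as we like. Our main result reads as follows.

\begin{theorem}\label{t.1}
Let $f:M\to B$ be a maximal algebraic integrable system and let $U$ be a Liouville domain. Let $H_\eps=H+\sum_{k\geq1}\eps^kP_k$, where the $P_k$ are rational functions on $M$ which are regular along $U$. Assume that there exists $K_\eps\in C^\infty(U)[[\eps]]$ with
$$\{H_\eps,K_\eps\}=0\quad\mbox{and}\quad dK_0\wedge dH\not\equiv0.$$
Then there exist pairwise commuting series
$$F_1=H_\eps,\ F_2,\ \ldots,\ F_n\ \in\ \C(M)[[\eps]]$$
whose constant terms are algebraically independent functions on $B$. On a general fiber, each coefficient of $F_i$ has poles only where some $P_k$ has a pole.
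\end{theorem}

So there is no partial integrability, and there is no difference between smooth integrability near one real torus and rational integrability on the whole complex phase space. As in Poincar\'e's theorem, the statement is about series in $\eps$. We claim nothing about their convergence, or about a fixed value of $\eps$.

Theorem \ref{t.1} is deduced from a complete description of the first order. Write $X_F=\{F,\cdot\}$ for the Hamiltonian vector field of $F$. Let $P$ be a rational function on $M$ and let $y$ be a general point of its polar divisor in a general fiber $M_b$. The restriction of $P$ to the complex orbit of $X_H$ through $y$ is a meromorphic function of time, and we denote its residue at $y$ by $r(y)$. We say that $P$ has {\em constant residues} if, for general $b$, the function $r$ is constant on each irreducible component of the polar divisor in $M_b$. This says that, to first order in $\eps$, the functions on $B$ do not branch along the perturbed complex orbits. It is the vanishing of Kozlov's obstruction.

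\begin{theorem}\label{t.2}
Let $f$ and $U$ be as in Theorem \ref{t.1} and let $P$ be a rational function on $M$ which is regular along $U$. The following are equivalent.
\begin{enumerate}
\item[(a)] $P$ has constant residues.
\item[(b)] $P=\eta(X_H)$ for a closed rational relative $1$-form $\eta$ on $M/B$ which, on a general fiber, is regular wherever $P$ is.
\item[(c)] There exist $K_0,K_1\in C^\infty(U)$ with $dK_0\wedge dH\not\equiv0$ and $\{H+\eps P,K_0+\eps K_1\}\equiv0 \bmod \eps^2$.
\end{enumerate}
\end{theorem}

The link between (c) and the averages of $P$ over real periodic orbits is Poincar\'e's, and the idea of estimating such quantities through complex singularities appears already in Chapter VI of \cite{Po}. For planar maps the averages are sums of values of a function of one variable, and one can conclude by exhibiting a singularity which does not cancel (\cite{DR}, \cite{PR}). In our case the average is an integral over a circle in a cylinder which is Zariski dense in the abelian variety and contains infinitely many poles. The new ingredient is Theorem \ref{t.average}, which says that if this integral is constant on a small open set, then all the residues are constant. Its proof combines Ax's theorem with the invariance of a finite measure on the polar divisor. Theorem \ref{t.average} needs a fiber in general position, whereas the periodic tori fill only countably many curves in $B$. Maximality is used in Section 3, through the Ax--Schanuel theorem of \cite{BCFN}, to find enough periodic tori in general position.

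Condition (a) is easy to test. We illustrate this with the Toda lattice with unequal masses, whose chaotic behavior was observed numerically by Casati and Ford \cite{CF}.

\begin{corollary}\label{c.toda}
Let $N\geq3$ and let $\nu_1,\ldots,\nu_N$ be real numbers which are not all equal. Then the Hamiltonian
$$H_\eps=\sum_{j\in\Z/N\Z}\Big(\frac{1+\eps\nu_j}{2}\,p_j^2+e^{q_{j+1}-q_j}\Big),$$
reduced at total momentum zero, has no smooth additional first integral in the sense of Poincar\'e on any open set filled by Liouville tori of the unperturbed lattice.
\end{corollary}

Smooth functions are allowed to take complex values. Our sign convention is $\{F,G\}=X_FG=\omega(X_F,X_G)$. A point is {\em very general} if it lies outside a countable union of proper subvarieties.

\section{Averages over closed orbits on a simple abelian variety}

In this section, $A=V/\Lambda$ is a simple abelian variety of dimension $n\geq2$ and $v\in\Lambda$ is a primitive vector. We regard the elements of $V$ also as vector fields on $A$. Since $A$ is simple, every non-trivial complex one-parameter subgroup is Zariski dense, and every prime divisor is ample and has a finite stabilizer.

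Let $D=\bigcup D_i$ be a reduced divisor with irreducible components $D_i$. Denote by $Z\subset D$ the set of points where $D$ is singular or tangent to $v$. It contains no component of $D$. Set $D^\circ=D\setminus Z$ and $D_i^\circ=D_i\setminus Z$. For a rational function $P$ which is regular outside $D$, the {\em residue}
$$r(y)=\Res_{t=0}P(y+tv)\,dt,\qquad y\in D^\circ,$$
is a rational function on each $D_i$.

\begin{definition}\label{d.separated}
We say that $D$ is {\em separated by $v$} if an equality $D_i+tv=D_j$ with $t\in\C$ holds only when $t\in\Z$.
\end{definition}

Put $C=\C/\Z$ and
$$\sD^\circ=\{(x,t)\in A\times C\mid x+tv\in D^\circ\}\ \cong\ D^\circ\times C.$$
Its connected components are $\sD^\circ_i\cong D_i^\circ\times C$, and the projection $p:\sD^\circ\to A$, $p(x,t)=x$, is a local biholomorphism. If $x$ is outside the set $Z+\C v$, which has measure zero, then $p^{-1}(x)$ accounts for all the intersections of $D$ with the orbit of $x$.

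We will use the following theorem of Ax (\cite{Ax}, Theorem 3).

\begin{theorem}\label{t.ax}
Let $A'$ be an abelian variety and let $z:(\C^d,0)\to\Lie(A')$ be a holomorphic germ of generic rank $e$. Assume that the image of $\exp z$ is not contained in a translate of a proper abelian subvariety. Then the Zariski closure of the image of $(z,\exp z)$ in $\Lie(A')\times A'$ has dimension at least $\dim A'+e$.
\end{theorem}

\begin{proposition}\label{p.independent}
Assume that $D$ is separated by $v$. Let $t_1,\ldots,t_m$ be distinct holomorphic germs $(A,x_0)\to C$ such that $y_j(x):=x+t_j(x)v$ lies in $D^\circ_{i_j}$. Then the image of $(y_1,\ldots,y_m)$ is Zariski dense in $D_{i_1}\times\cdots\times D_{i_m}$.
\end{proposition}

\begin{proof}
Each $y_j$ is a submersion to $D^\circ_{i_j}$ and is constant along $v$. This settles the case $m=1$ and shows that $(y_1,\ldots,y_m)$ has rank $n-1$. We proceed by induction on $m$.

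We claim that the image is not contained in a translate of a proper abelian subvariety of $A^m$. Otherwise $\sum\alpha_jy_j=c$ for a constant $c\in A$ and endomorphisms $\alpha_j$ of $A$, where we may assume $\alpha_m\neq0$. Non-zero endomorphisms of $A$ are isogenies. By the induction hypothesis, $\sum_{j<m}\alpha_j(D_{i_j})$ is contained in a prime divisor. The sum of two prime divisors is the whole of $A$, because their stabilizers are finite. As $y_m$ is not constant, there is therefore exactly one $j<m$ with $\alpha_j\neq0$. Setting $s=t_m-t_j$ and $\beta=\alpha_j+\alpha_m$, we have
$$\beta y_j=c-s\,\alpha_m(v).$$
If $\beta\neq0$, the left-hand side is non-constant, so the divisor $\beta(D_{i_j})$ contains a translate of a one-parameter subgroup. This is impossible. Hence $\beta=0$ and $s$ is constant. Then $D_{i_j}+sv=D_{i_m}$, which gives $t_j=t_m$ by Definition \ref{d.separated}. This contradiction proves the claim.

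A logarithm of $(y_1,\ldots,y_m)$ takes values in an affine subspace of $V^m$ of dimension $n+m-1$. By Theorem \ref{t.ax}, the Zariski closure of the image has dimension at least
$$mn+(n-1)-(n+m-1)=m(n-1),$$
which is the dimension of the product.
\end{proof}

For $w\in V$, let $\xi_w$ be the unique vector field on $D^\circ$ which is congruent to $w$ modulo $\C v$. The lift of $w$ by $p$ to $\sD^\circ\cong D^\circ\times C$ projects to $\xi_w$, and its $C$-component is a function on $D^\circ$. Differentiating a contour integral, we see that the residue of the derivative $wP$ is $\xi_wr$.

\begin{lemma}\label{l.derivative}
Let $w\in V\setminus\C v$ and let $r$ be a rational function on $D_i$. If $\xi_wr$ is constant, then $r$ is constant.
\end{lemma}

\begin{proof}
Let $y(s)=y_0+sw+t(s)v$ be a germ of a complex integral curve of $\xi_w$ through a general point of $D_i$. By Theorem \ref{t.ax}, the Zariski closure of the curve $(s,t(s),y(s))$ has dimension at least $n+1$, so it is equal to $\C^2\times D_i$. Along the curve we have $r(y)=cs+c'$ for two constants $c,c'$. This relation then holds on $\C^2\times D_i$, so $r$ is constant.
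\end{proof}

Let us call a real line $x+\R w$ {\em good} if it is disjoint from $Z+\C v$ and if, for each $s\in\R$, the lift of the line through each point of $p^{-1}(x+sw)$ is defined for all real times.

\begin{lemma}\label{l.good}
For every $w\in V$, the line $x+\R w$ is good for almost all $x\in A$.
\end{lemma}

\begin{proof}
Let $\mu$ be the invariant real $(2n-2)$-form on $A$ induced by a volume form on $V/\C v$. It restricts to a volume form on $D^\circ$. Viewing $\xi_w$ as a real vector field, we have $\iota_{\xi_w}\mu=(\iota_w\mu)|_{D^\circ}$. This form is closed, so the real local flow $\phi_s$ of $\xi_w$ preserves $\mu$.

Take a resolution of $D$ which is an isomorphism over $D^\circ$, and a Riemannian metric on it. Let $0\leq\chi_\delta\leq1$ be a smooth function which is $0$ within distance $\delta$ of the preimage of $Z$, is $1$ beyond distance $2\delta$, and satisfies $|d\chi_\delta|=O(1/\delta)$. The form $\iota_w\mu$ is smooth on the resolution, and the support of $d\chi_\delta$ has volume $O(\delta^2)$. Hence
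$$\int_{D^\circ}|\xi_w\chi_\delta|\,\mu=\int_{D^\circ}|d\chi_\delta\wedge\iota_w\mu|=O(\delta).$$
Let $E_1\subset D^\circ$ be the set of points $y$ whose trajectory has a forward lifetime $T(y)\leq1$. Such a trajectory leaves every compact subset of $D^\circ$, so that
$$\chi_\delta(y)\leq\int_0^{T(y)}|\xi_w\chi_\delta|(\phi_sy)\,ds.$$
Integrating over $E_1$ and using the invariance of $\mu$, we get $\int_{E_1}\chi_\delta\,\mu=O(\delta)$. Thus $E_1$ has measure zero. Applying this to all integer multiples of $w$, we find that the union $E$ of the incomplete trajectories has measure zero in $D^\circ$.

If $x+\R w$ is not good, then $x$ belongs to $Z+\C v+\R w$ or, since $E$ is invariant under the local flow, to $E+\C v+\Q w$. Both sets have measure zero in $A$.
\end{proof}

\begin{theorem}\label{t.average}
Let $D$ be separated by $v$ and let $P$ be a rational function on $A$ which is regular outside $D$. Assume that there exists $x_0\in A$ such that the circle $x_0+\R v$ is disjoint from $D$ and the function
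$$x\longmapsto\int_0^1P(x+tv)\,dt$$
is constant near $x_0$. Then the residue of $P$ is constant on each $D_i$.
\end{theorem}

\begin{proof}
Suppose that $r$ is not constant on $D_1$. By a {\em contour} we mean a $1$-cycle $\Gamma$ in $C$ which is homologous to $\R/\Z$. For $t\notin\Gamma$, let $\ind_\Gamma(t)$ be the intersection number of $\Gamma$ with the vertical ray from $t$ to $+i\infty$, normalized so that
\begin{equation}\label{e.index}
\ind_\Gamma(t)=1\ \mbox{ for }\ {\rm Im}\,t\ll0,\qquad \ind_\Gamma(t)=0\ \mbox{ for }\ {\rm Im}\,t\gg0.
\end{equation}
We say that $\Gamma$ is {\em admissible at $x$} if $x+\Gamma v$ is disjoint from $D$ and the function $I_\Gamma(x')=\int_\Gamma P(x'+tv)\,dt$ is constant near $x$. The set $\sG\subset A$ of points at which some contour is admissible is open, and it contains $x_0$.

\medskip
{\it (I) The indices are independent of the contour.} Let $\Gamma$ and $\Gamma'$ be admissible at a point $x\notin Z+\C v$. Near $x$, the residue theorem gives
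$$I_{\Gamma'}-I_{\Gamma}=2\pi i\sum_j\big(\ind_\Gamma(t_j)-\ind_{\Gamma'}(t_j)\big)\,r(y_j),$$
a finite sum in which $t_j$ and $y_j$ are as in Proposition \ref{p.independent}. The left-hand side is constant, so by that proposition each term of the sum is constant. Hence $\ind_\Gamma(t_j)=\ind_{\Gamma'}(t_j)$ whenever $y_j\in D_1^\circ$. By moving $x$ slightly, we get the same equality at the points of $\sD_1^\circ$ over any $x\in\sG$. Therefore
$$m(x,t):=\ind_\Gamma(t),\qquad\Gamma\mbox{ admissible at }x,$$
is a well-defined locally constant function on $\sD_1^\circ\cap p^{-1}(\sG)$.

\medskip
{\it (II) A good line which meets $\sG$ is contained in $\sG$.} Let $x+\R w$ be good and let $\Gamma$ be admissible at $x$. Write the lifts of the line as $(x+sw,\tau_\nu(s))$. For each $s$, the points $\tau_\nu(s)$ are distinct, and they are all the $t\in C$ with $x+sw+tv\in D$. By compactness, only finitely many of the $\tau_\nu$ enter a given bounded part of $C$ during a given bounded interval of time. Consequently, for each $s$ there is a contour $\Gamma_s$, made of a horizontal circle and finitely many small circles, such that
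$$\ind_{\Gamma_s}(\tau_\nu(s))=\ind_\Gamma(\tau_\nu(0))\quad\mbox{for all }\nu.$$
By the residue theorem, these conditions determine the germ of $I_{\Gamma_s}$ at $x+sw$. The same contour $\Gamma_s$ satisfies them for all nearby values of $s$. So these germs form an analytic continuation of $I_\Gamma$ along the line. They are therefore constant, and $\Gamma_s$ is admissible at $x+sw$.

\medskip
{\it (III) The function $m$ is constant.} By (II) and Lemma \ref{l.good}, the set $\sG$ is invariant under each translation up to a set of measure zero. Being open and non-empty, it has full measure. Hence $m$ is defined almost everywhere on $\sD_1^\circ$. Choose real linear coordinates on $V$ and use them, through $p$, as local coordinates on $\sD_1^\circ$. By (II) and Lemma \ref{l.good} again, almost every segment parallel to a coordinate axis lies entirely in the domain of $m$, and $m$ is constant on such a segment. By Fubini's theorem, $m$ is constant almost everywhere on each coordinate box. Since $\sD_1^\circ$ is connected and $m$ is locally constant, $m$ is constant.

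\medskip
Now pick $(x,t)\in\sD_1^\circ$ with $x\in\sG$. A translation flow on a compact torus is recurrent, so $isv$ comes arbitrarily close to $0\in A$ for real numbers $s\to+\infty$, and also for $s\to-\infty$. As $D_1$ is transverse to $v$ at $x+tv$, the orbit of $x$ meets $D_1^\circ$ at a time close to $t+is$ for each such $s$. By (\ref{e.index}), $m$ takes both values $0$ and $1$, contradicting (III).
\end{proof}

\section{Periodic tori of a maximal integrable system}

Let $f:M\to B$ be a maximal algebraic integrable system. We recall the complex action-angle description (cf. \cite{DM}). Hamiltonian vector fields identify $T_b^*B$ with the space of invariant vector fields on $M_b$, and $\Lambda_b=H_1(M_b,\Z)$ with a lattice in $T^*_bB$. The quotient $\sA=T^*B/\Lambda$ is an abelian scheme over $B$, which acts simply transitively on the fibers of $f$. We fix a polarization of $\sA$. By the assumption on the monodromy, a very general fiber has Mumford--Tate group ${\rm GSp}_{2n}$. In particular, it is simple and has Picard number $1$.

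The fiber $T_b$ of the Liouville domain $U$ over $b\in\Delta$ is an orbit of the real cotangent space $T_b^*B(\R)$. The group $L=\Lambda_b\cap T_b^*B(\R)$ is a primitive sublattice of $\Lambda_b$ of rank $n$, locally constant in $b$, and it spans $T^*_bB(\R)$. Below we may shrink $\Delta$, and replace $B$ by an affine open subset or by a connected finite \'etale cover of it. In the latter case $\Delta$ is replaced by one of its lifts; the cover need not be real. These operations preserve maximality. In particular, we assume that $dH$ vanishes nowhere.

Let $\sH=\Lambda\otimes\sO_B$, with its algebraic Gauss--Manin connection and its flat symplectic form. Integration of invariant $1$-forms gives an algebraic surjection $\pi:\sH\to T^*B$ with Lagrangian kernel. Denote by $\sP\to B$ the bundle of symplectic isomorphisms $g:\C^{2n}\to\sH_b$. This is an algebraic principal bundle with a flat connection and with structure group $G=\Sp_{2n}$.

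Given a non-torsion section $\sigma$ of $\sA$, which we may assume to be nowhere zero, let $\sE$ be the affine bundle of classes in $H_1(\sA_b,\{0,\sigma(b)\};\C)$ with boundary $[\sigma(b)]-[0]$. It is a flat algebraic $\sH$-torsor. Integration again gives an algebraic map $\pi:\sE\to T^*B$, which sends the integral classes to the logarithms of $\sigma$. Then $\sP_\sigma=\sP\times_B\sE$ is a flat algebraic principal bundle with structure group $G=\Sp_{2n}\ltimes\C^{2n}$.

The next statement is a special case of Theorem A of \cite{BCFN}. That theorem applies to sparse groups, and a connected group with perfect Lie algebra is sparse, because a Lie subalgebra and its algebraic hull have the same derived algebra.

\begin{theorem}\label{t.bcfn}
Let $G$ be a connected linear algebraic group with perfect Lie algebra. Let $\mathcal Q\to Y$ be an algebraic principal $G$-bundle with a flat connection, over a smooth irreducible variety, whose monodromy is Zariski dense in $G$. If an irreducible horizontal analytic curve in $\mathcal Q$ has Zariski dense image in $Y$, then its Zariski closure in $\mathcal Q$ has dimension greater than $\dim G$.
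\end{theorem}

\begin{proposition}\label{p.general}
Let $b\in B$ be very general. Then any irreducible germ of horizontal curve in $\sP$ or in $\sP_\sigma$, at a point over $b$, has Zariski closure of dimension greater than $\dim G$.
\end{proposition}

\begin{proof}
Let $Y$ be the smooth locus of the Zariski closure of the image of the curve in $B$. By Theorem \ref{t.bcfn}, it is enough to show that the monodromy over $Y$ is Zariski dense in $G$.

The closure of $Y$ contains $b$, so the generic Mumford--Tate group of $\sA|_Y$ is ${\rm GSp}_{2n}$. The connected algebraic monodromy group is normal in the derived group of the generic Mumford--Tate group (\cite{An}, Theorem 1). Hence it is trivial or equal to $\Sp_{2n}$. In the first case $\sA|_Y$ is isotrivial, which is excluded because the map to the moduli space is quasi-finite at $b$. This proves the assertion for $\sP$.

For $\sP_\sigma$, we use the usual argument for Manin's theorem of the kernel. The Zariski closure of the monodromy meets $\C^{2n}$ in an $\Sp_{2n}$-invariant subspace. Suppose that this subspace is zero. Then the closure is reductive and has a fixed point in the fiber of $\sE$, which we can choose rational. Thus some multiple $k\sigma$, $k>0$, has a single-valued logarithm on $Y$. Dividing this logarithm by an integer $l$, we obtain a section of the finite \'etale cover $[l]^{-1}(k\sigma)$ of $Y$, necessarily algebraic. So $k\sigma$ is infinitely divisible in $\sA(\C(Y))$. This group is finitely generated by the Lang--N\'eron theorem, since $\sA|_Y$ has no constant part. Hence $k\sigma=0$ on $Y$. This is impossible, because $\sigma(b)$ is not a torsion point for very general $b$.
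\end{proof}

As is customary in problems of unlikely intersections (see for instance \cite{BKU}), we pass from very general points to a Zariski open set.

\begin{lemma}\label{l.uniform}
Let $\sV$ be a closed subvariety of $\sP$ or of $\sP_\sigma$ with $\dim\sV\leq\dim G$. Then all the germs of horizontal curves contained in $\sV$ lie over one proper closed subvariety of $B$.
\end{lemma}

\begin{proof}
Let $\sV^+$ be the set of points $q\in\sV$ at which the intersection of $\sV$ with the horizontal leaf through $q$ has positive dimension. Let $(\sO_q,\mathfrak m)$ be the local ring of this intersection. Then $q\in\sV^+$ if and only if $\dim_\C\sO_q/\mathfrak m^k\geq k$ for all $k$. In \'etale coordinates on $B$, the Taylor coefficients along the leaf of the equations of $\sV$ are regular functions of $q$. So each of these inequalities is a Zariski closed condition, and $\sV^+$ is closed. Its image in $B$ is constructible and, by Proposition \ref{p.general}, contains no very general point.
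\end{proof}

For a non-zero vector $e\in\C^{2n}$, put
$$\sV_e=\{g\in\sP\mid\pi(ge)\in\C\,dH\}.$$
The group $\Sp_{2n}$ acts transitively on the non-zero vectors, with connected stabilizers. Hence each fiber of $\sV_e\to B$ is irreducible, of codimension $n-1$ in the fiber of $\sP$.

On a complex neighborhood of $\Delta$ we have $L\otimes\C=T^*_bB$. We define the {\em frequency map}
$$\Phi(b)=[dH(b)]\in\BP(L\otimes\C).$$
It sends $\Delta$ to $\BP(L\otimes\R)$.

\begin{lemma}\label{l.frequency}
The map $\Phi$ is a submersion on a dense open subset of $\Delta$. In particular, a smooth function on $U$ which commutes with $H$ is a function on $\Delta$.
\end{lemma}

\begin{proof}
If the holomorphic map $\Phi$ is nowhere a submersion, its fibers have dimension at least $2$ at every point. Then through a very general point $b$ there passes a curve on which both $\Phi$ and $H$ are constant. It has a horizontal lift contained in $\sV_e\cap\{H=H(b)\}$, a variety of dimension $\dim G$. This contradicts Proposition \ref{p.general}, and the first assertion follows by analyticity. Consequently the tori $T_b$ on which the flow of $H$ is minimal are dense in $U$, which gives the second assertion.
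\end{proof}

\begin{proposition}\label{p.periodic}
Let $\sigma_1,\ldots,\sigma_l$ be non-torsion sections of $\sA$, let $N$ be a positive integer and let $\gamma_0\in L$ be primitive. Then the points $b$ with the following properties are dense in $\Delta$:
\begin{enumerate}
\item[(i)] $dH(b)$ is a real multiple of a primitive vector $\gamma\in\gamma_0+NL$;
\item[(ii)] $\sA_b$ is simple;
\item[(iii)] none of the points $\sigma_j(b)$ lies on the subgroup $\exp(\C\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{l.uniform} to two kinds of varieties. The first is
$$\{(g,u)\in\sP_{\sigma_j}\mid\pi(ge)\in\C\,dH,\ \pi(u)\in\C\,dH\},$$
which has codimension $2n-2\geq n$. The second is
$$\sV_{e,W}=\{g\in\sV_e\mid\dim\pi(gW)\leq k\},$$
where $W\subset\C^{2n}$ is a symplectic subspace of dimension $2k$ and $0<k<n$. A general Lagrangian subspace $F\subset\C^{2n}$ satisfies $e\notin F$ and $\dim(F\cap W)<k$. Over each point of $B$ there is a frame $g$ with $gF={\rm Ker}\,\pi$ and $\pi(ge)=dH$, and it lies in $\sV_e\setminus\sV_{e,W}$. As the fibers of $\sV_e$ are irreducible, $\sV_{e,W}$ has codimension at least $n$ in $\sP$. The pairs $(e,W)$ form finitely many orbits of $\Sp_{2n}$, and the action of $\Sp_{2n}$ preserves the connection. So we obtain one proper closed subvariety $\Sigma\subset B$ which serves for all these varieties.

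The directions of the primitive vectors in $\gamma_0+NL$ are dense in $\BP(L\otimes\R)$. Indeed, given $\delta\in L\setminus\Q\gamma_0$, take an integral linear form $\ell$ with $\ell(\delta)=0\neq\ell(\gamma_0)$. The vectors $\gamma_0+kN\ell(\gamma_0)\delta$ are primitive, being images of $\gamma_0$ under automorphisms of $L$, and their directions tend to that of $\delta$. By Lemma \ref{l.frequency}, any open subset of $\Delta$ therefore contains a point $b_0\notin\Sigma$ which satisfies (i), for some $\gamma$, and at which $\Phi$ is a submersion.

Near $b_0$, the set $\Phi^{-1}([\gamma])$ is a complex disk $S$ which meets $\Delta$ in an arc. If (ii) fails at $b\in S$, then $\dim\pi(W\otimes\C)\leq k$ at $b$ for some rational symplectic subspace $W\subset\Lambda\otimes\Q$ of dimension $2k$ with $0<k<n$. If (iii) fails, then some branch of the logarithm of some $\sigma_j$ is proportional to $dH$ at $b$. These are countably many closed analytic conditions on $S$. None of them holds identically, since otherwise $S$ would have a horizontal lift contained in one of the above varieties. Hence (ii) and (iii) hold at all but countably many points of the arc.
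\end{proof}

\section{Perturbations of first order}

In this section we prove Theorem \ref{t.2}. A prime divisor of $M$ is {\em horizontal} if it dominates $B$.

\begin{proposition}\label{p.necessary}
In Theorem \ref{t.2}, (c) implies (a).
\end{proposition}

\begin{proof}
Condition (c) says that $X_HK_0=0$ and $X_HK_1=X_{K_0}P$. By Lemma \ref{l.frequency}, $K_0$ is a function on $\Delta$. We shrink $\Delta$ so that $dK_0\wedge dH$ vanishes nowhere.

Let $D$ be the union of the horizontal polar divisors of $P$. After a base change as in Section 3, we may assume that $P$ is regular outside $D$, and that the components $D_i$ of $D$ have distinct irreducible fibers $D_{i,b}$. The geometric generic fiber is simple, so only finitely many translations carry one of its divisors $D_i$ to one of its divisors $D_j$. After a further base change, we may assume that for every $b$ the set
$$\{\sigma\in\sA_b\mid D_{i,b}+\sigma=D_{j,b}\mbox{ for some }i,j\}$$
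consists of the values of finitely many sections of $\sA$. Let $\sigma_1,\ldots,\sigma_l$ be the non-torsion ones among them, and let $N$ be a positive integer which kills the others. We may also assume that all the $N$-torsion points of $\sA$ are given by sections. For a primitive $\gamma\in L$, we then have a rational function
$$P_\gamma(x)=\sum_{j=0}^{N-1}P\big(x+j\gamma/N\big)$$
on $M$, which depends only on the class of $\gamma$ in $L/NL$.

Fix a primitive $\gamma_0\in L$, and let $b$ and $\gamma$ be as in Proposition \ref{p.periodic}. The orbits of $X_H$ on $T_b$ are the circles $x+\R\gamma$. Put $w=dK_0(b)\notin\C\gamma$. Integrating the equation $X_HK_1=wP$ over these circles, we get
$$\int_0^1(wP)(x+t\gamma)\,dt=0$$
for all $x\in T_b$. The integral is holomorphic in $x$ near $T_b$, and $T_b$ is a totally real submanifold of $M_b$ of maximal dimension. So it vanishes on a neighborhood of $T_b$ in $M_b$.

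Let $A$ be the quotient of $M_b$ by the cyclic group generated by $v=\gamma/N$. It is simple, and $v$ is a primitive vector of its lattice. We claim that the image of $D_b$ in $A$ is separated by $v$. Indeed, an equality as in Definition \ref{d.separated} lifts, after adding an integer to $t$, to $D_{i,b}+tv=D_{j,b}$. By (iii), the point $tv\in\sA_b$ is not one of the $\sigma_j(b)$, so it is killed by $N$. Thus $t\gamma\in\Lambda_b$. Since $\sA_b$ contains no elliptic curve, $\C\gamma\cap\Lambda_b=\Z\gamma$, and so $t\in\Z$.

The function $wP_\gamma$ descends to $A$, and its integral over the circles $x+\R v$ vanishes on an open set. By Theorem \ref{t.average} its residues are constant. By Lemma \ref{l.derivative}, the residues of $P_\gamma=P_{\gamma_0}$ on $M_b$ are constant as well. This holds for a Zariski dense set of points $b$. The residue along a horizontal divisor is a rational function on that divisor, so we conclude that $P_{\gamma_0}$ has constant residues.

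It remains to recover $P$. Every character of $L/NL$ is trivial on some primitive vector of $L$, because $n\geq2$. Therefore the element $\sum_{\gamma}\sum_{j=0}^{N-1}[j\gamma]$, where $\gamma$ runs over the classes of primitive vectors, is invertible in the group algebra $\C[L/NL]$. It follows that $P$ is a linear combination of translates of the functions $P_\gamma$. Hence $P$ has constant residues.
\end{proof}

For the converse direction we begin with a single fiber. Here $v$ need not be a lattice vector.

\begin{lemma}\label{l.primitive}
Let $A=V/\Lambda$ be a simple abelian variety of dimension $n\geq2$ and Picard number $1$, and let $0\neq v\in V$. Let $P$ be a rational function, regular outside $D=\bigcup D_j$, whose residue with respect to $v$ is a constant $r_j$ on each $D_j$. Then $P=\eta(v)$ for a closed rational $1$-form $\eta$ which is regular outside $D$.
\end{lemma}

\begin{proof}
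Let $\theta_j$ be a canonical theta function with divisor $D_j$ and let $h_j$ be its Hermitian form. Put $\lambda=\sum r_j\,d\log\theta_j$ and $h=\sum r_jh_j$. Under translation by $\gamma\in\Lambda$, the form $\lambda$ changes by the constant form $\pi h(\cdot,\gamma)$; in this proof $\pi$ denotes the number. The function $Q=P-\lambda(v)$ on $V$ has zero residues.

We claim that locally $Q=vS$ for a meromorphic function $S$ with poles only on $D$. Choose linear coordinates $(t,u)$ with $v=\partial/\partial t$. As $D$ contains no orbit of $v$, it is locally defined by a reduced Weierstrass polynomial $\theta$ in $t$. By Weierstrass division, $Q$ is the sum of a holomorphic function and of $q/\theta^m$, where $q$ is a polynomial in $t$ of degree less than $m\deg\theta$. For general $u$, the rational function $q/\theta^m$ of $t$ has no residues, so it has a primitive $q_1/\theta^{m-1}$ which vanishes at $t=\infty$. The expansion of this primitive in powers of $1/t$ is obtained by termwise integration, so its coefficients are holomorphic in $u$. The same is then true of the coefficients of $q_1$, and the claim follows.

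The difference of two such local functions $S$ is constant along $v$ and has poles only on $D$, so it is holomorphic. Since $Q$ is periodic up to constants, the polar parts of $S$ define a section of $\sO_A(*D)/\sO_A$. The obstruction to lifting it lies in $H^1(A,\sO_A)$, which is a quotient of ${\rm Hom}(\Lambda,\C)$. Hence there is a meromorphic function $S_0$ on $V$ with these polar parts which changes by constants under $\Lambda$.

The function $g=Q-vS_0$ is entire and satisfies $g(x+\gamma)-g(x)=-\pi h(v,\gamma)$. So $dg$ is periodic and $g$ is affine. Its increments are then complex linear in $\gamma$, while $h(v,\gamma)$ is antilinear in $\gamma$. It follows that $g$ is constant and $h(v,\cdot)=0$. As the Picard number is $1$, the form $h$ is a complex multiple of a definite form, so $h=0$ and $\lambda$ is periodic. We can take $\eta=\lambda+dS_0+\alpha$, where $\alpha$ is a constant form with $\alpha(v)=g$.
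\end{proof}

\begin{remark}\label{r.generic}
Consider a system of $\sO_B$-linear equations, such as $d\eta=R$ or $\eta(X_H)=P$, for a relative form $\eta$ with poles on a given union $D$ of horizontal divisors. If it is solvable on a very general fiber, then it has a rational solution whose horizontal poles lie in $D$. Indeed, once the order of the poles is bounded, it is a finite linear system over $\C(B)$. If this system has no solution, then it has none on the fibers over some dense Zariski open subset, and there are only countably many bounds to consider.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t.2}]
By Lemma \ref{l.primitive} and Remark \ref{r.generic}, (a) implies (b). Assume (b). For any regular function $K_0$ on $B$, we have
$$\{H+\eps P,\ K_0+\eps\,\eta(X_{K_0})\}\equiv\eps\,d\eta(X_H,X_{K_0})=0\quad\bmod\eps^2.$$
The horizontal poles of $\eta$ are disjoint from $U$. Its other poles lie over a hypersurface of $B$. If we choose $K_0$ independent of $H$ and vanishing to a sufficiently high order on this hypersurface, then $\eta(X_{K_0})$ is regular along $U$. This gives (c). Finally, (c) implies (a) by Proposition \ref{p.necessary}.
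\end{proof}

\section{Construction of rational first integrals to all orders}

We work in the setting of Theorem \ref{t.1}. Let $\sR\subset\C(M)$ be the ring of functions all of whose horizontal polar divisors are polar divisors of some $P_k$. It is closed under the Poisson bracket, and each of its elements is regular along the part of $U$ lying over the complement of a hypersurface of $B$. Choose algebraically independent real regular functions $z_1=H,z_2,\ldots,z_n$ on $B$, and put $X_i=X_{z_i}$. These vector fields commute and form a frame of a general fiber.

We first show that a commuting family can always be extended by one order, if we do not prescribe its first member. The interpretation of such obstructions as de Rham classes on the fibers is familiar from the deformation theory of integrable systems (cf. \cite{GS}).

\begin{proposition}\label{p.extend}
Let $k\geq1$ and let $F_1,\ldots,F_n\in\sR[\eps]$ satisfy $F_i\equiv z_i \bmod\eps$ and $\{F_i,F_j\}\equiv0\bmod\eps^k$. Then there exist $\phi_1,\ldots,\phi_n\in\sR$ such that the functions $F_i-\eps^k\phi_i$ commute modulo $\eps^{k+1}$.
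\end{proposition}

\begin{proof}
Write $\{F_i,F_j\}\equiv\eps^kR_{ij}\bmod\eps^{k+1}$, and let $R$ be the relative $2$-form with $R(X_i,X_j)=R_{ij}$. Let $D$ be the union of the horizontal polar divisors of the coefficients of the $F_i$, and let $b$ be very general.

Let $c$ be a $2$-cycle in $M_b\setminus D_b$. For small $\eps$, the map $F=(F_1,\ldots,F_n)$ is a submersion near $c$, and $c$ deforms smoothly to a cycle $c_\eps$ in the level set $F=z(b)$. Locally, choose vector fields $N_l$ with $N_lF_j=\delta_{lj}$. The tangent space of the level set is spanned by
$$Y_i=X_{F_i}-\sum_l\{F_i,F_l\}N_l,$$
and we compute
$$\omega(Y_i,Y_j)=-\{F_i,F_j\}+O(\eps^{2k})=-\eps^kR_{ij}+O(\eps^{k+1}).$$
Since $\omega$ is closed and $M_b$ is Lagrangian,
$$0=\int_c\omega=\int_{c_\eps}\omega=-\eps^k\int_cR+O(\eps^{k+1}).$$
So the integral of $R$ over every $2$-cycle vanishes. Thus $R$ is closed on $M_b\setminus D_b$, with trivial cohomology class.

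If $D$ is empty, this means that $R=0$. Otherwise $M_b\setminus D_b$ is affine, because $M_b$ is simple. Then $R$ is the differential of a regular algebraic $1$-form on it, by Grothendieck's algebraic de Rham theorem \cite{Gr}. By Remark \ref{r.generic}, $R=d\phi$ for a rational relative $1$-form $\phi$ with horizontal poles in $D$. The functions $\phi_i=\phi(X_i)$ satisfy $X_i\phi_j-X_j\phi_i=R_{ij}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.1}]
Suppose that we have found $F_1,\ldots,F_n\in\sR[\eps]$ with
$$F_i\equiv z_i \bmod\eps,\qquad\{F_i,F_j\}\equiv0\bmod\eps^k,\qquad F_1\equiv H_\eps\bmod\eps^k.$$
For $k=1$ we take $F_i=z_i$. It suffices to achieve the same with $k+1$ in place of $k$, changing only the coefficients of $\eps^k$. By Proposition \ref{p.extend}, we may assume that the $F_i$ commute modulo $\eps^{k+1}$. Write
$$H_\eps\equiv F_1+\eps^kP\quad\bmod\eps^{k+1},\qquad P\in\sR.$$

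We show that $P$ satisfies condition (c) of Theorem \ref{t.2}. By Lemma \ref{l.frequency}, $K_0$ is a function on $\Delta$. For this step, we replace $\Delta$ by a smaller ball on which $dK_0\wedge dH\neq0$, on which the $z_i$ are coordinates, and over which $P$ and the $F_i$ are regular along $U$. For a smooth function $\kappa(z)$ on $\Delta$, let $\kappa(F)\in C^\infty(U)[[\eps]]$ be defined by Taylor expansion. It commutes with $F_1$ modulo $\eps^{k+1}$, and hence with $H_\eps$ modulo $\eps^k$.

Suppose that, for some $0\leq j<k$, we have
$$K_\eps-\sum_{i<j}\eps^i\kappa_i(F)\equiv\eps^jK'\quad\bmod\eps^{j+1}.$$
Taking the bracket with $H_\eps$ gives $X_HK'=0$. So $K'=\kappa_j(z)$ by Lemma \ref{l.frequency}, and we can pass from $j$ to $j+1$. In the end we obtain such a congruence with $j=k$ and $\kappa_0=K_0$. Now the coefficient of $\eps^k$ in $\{H_\eps,K_\eps\}=0$ reads
$$\{P,K_0\}+\{H,K'\}=0.$$
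This is condition (c).

By Theorem \ref{t.2}, there is a closed rational relative $1$-form $\eta$ with $\eta(X_1)=P$ and $\eta(X_i)\in\sR$ for all $i$. Since $\eta$ is closed, the functions $F_i+\eps^k\eta(X_i)$ still commute modulo $\eps^{k+1}$. The first of them is congruent to $H_\eps$ modulo $\eps^{k+1}$. This completes the induction.
\end{proof}

\section{The Toda lattice with unequal masses}

Let $N=n+1\geq3$ and $a_j=e^{q_{j+1}-q_j}$. On the reduced phase space, given by $\sum p_j=0$ and $\prod a_j=1$, the Hamiltonian $H=\sum(p_j^2/2+a_j)$ has the equations of motion
\begin{equation}\label{e.toda}
\dot a_j=a_j(p_{j+1}-p_j),\qquad\dot p_j=a_j-a_{j-1}.
\end{equation}
We use the following classical facts (\cite{vM}, \cite{AM}, \cite{AMV}). The first integrals are the $n$ free coefficients of a polynomial $\Pi(x)=x^N-Hx^{N-2}+\cdots$. A general complex level set is the complement of $N$ distinct translates $D_j$, $j\in\Z/N\Z$, of the theta divisor in the Jacobian of the curve
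$$y^2=\Pi(x)^2-4$$
of genus $n$, and the flows are linear on it. This gives an algebraic integrable system, defined over $\R$. The function $p_j$ has polar divisor $D_{j-1}+D_j$. For each $j$, the points of the Jacobian are parametrized by divisors $\sum_{l=1}^n(x_l,y_l)$ on the curve in such a way that
\begin{equation}\label{e.dubrovin}
p_j=-\sum_{l=1}^nx_l,\qquad\dot x_l=\frac{y_l}{\prod_{m\neq l}(x_l-x_m)},
\end{equation}
and $D_{j-1}$, $D_j$ are the loci where one of the $n$ points is one of the two points $\infty_\pm$ at infinity.

\begin{lemma}\label{l.toda}
The periodic Toda lattice is maximal.
\end{lemma}

\begin{proof}
The divisor $N(\infty_+-\infty_-)$ is principal, being, up to sign, the divisor of $\Pi+y$. On a hyperelliptic curve of genus at least $2$, only finitely many pairs of conjugate points have this property. So the curve determines the coordinate $x$ up to affine maps and finitely many choices. The affine map is in turn determined up to finitely many choices, because the branch points split into the roots of two monic polynomials without subleading term whose difference is $4$. By the Torelli theorem, the map to the moduli space is generically finite.

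The discriminant in $\C^n$ has two irreducible components, along which $\Pi-2$ or $\Pi+2$ has a multiple root. Hence the monodromy group is generated by the Picard--Lefschetz transvections in two orbits of vanishing cycles. The two orbits are not orthogonal. To see this, take a general $\Pi$ and join one of its critical values to $2$ and to $-2$ by two arcs which meet only at that value and avoid the other critical values. The components of their preimages through the critical point are two arcs which cross exactly once. They lift to vanishing cycles, one from each orbit, with intersection number $\pm2$.

Let $W$ be the span of all the vanishing cycles. Then $W^\perp$ is the space of invariant cycles, and $W\cap W^\perp=0$ because the monodromy representation is semisimple. When $\Pi(2\cos\vartheta)=2\cos N\vartheta$, the curve is an irreducible rational curve with $n$ nodes, which can be smoothed independently. So $W$ contains a Lagrangian subspace. Hence $W^\perp\subset W$, and $W^\perp=0$. An invariant subspace either contains a given orbit of vanishing cycles or is orthogonal to it. It follows that the representation is irreducible over $\C$. The Zariski closure of the monodromy group is connected, being generated by unipotent elements. Finally, an irreducible Lie subalgebra of $\mathfrak{sp}_{2n}$ generated by nilpotent elements of rank one is equal to $\mathfrak{sp}_{2n}$ (\cite{De}, Lemme 5.11).
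\end{proof}

\begin{proof}[Proof of Corollary \ref{c.toda}]
By Lemma \ref{l.toda} and Theorem \ref{t.2}, it suffices to show that $P=\frac12\sum\nu_jp_j^2$ does not have constant residues. Choose $j$ with $\nu_j\neq\nu_{j+1}$, and consider an orbit which crosses $D_j$ at a general point at time $t=0$.

In (\ref{e.dubrovin}), let $x_1$ be the coordinate which tends to infinity, and let $s$ be the value of $x_2+\cdots+x_n$ at $t=0$. Then $\dot x_l=O(t)$ for $l\geq2$, and $\dot x_1=\pm(x_1^2+sx_1)+O(1)$. Thus $x_1=\mp1/t-s/2+O(t)$ and
$$p_j=\pm\frac1t-\frac s2+O(t).$$
The only other momentum with a pole on $D_j$ is $p_{j+1}$. As the total momentum is zero, $p_{j+1}=\mp1/t+c+O(t)$ for some $c$. By the first equation of (\ref{e.toda}), $a_j$ has order $\mp2$ at $t=0$ and $a_{j-1}$ has order $\pm1$. The second equation then forces the upper sign, and shows that $a_j$ has no term in $1/t$. By the first equation, this means that $c=-s/2$.

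Therefore the residue of $P$ along $D_j$ is $(\nu_{j+1}-\nu_j)s/2$. The $n-1\geq1$ points $(x_l,y_l)$, $l\geq2$, move freely on the curve as we move along $D_j$, so $s$ is not constant on $D_j$.
\end{proof}

\end{document}
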